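\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\order}[1]{\mathcal O\left(#1\right)}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\bth}{\bar\eth}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Memory effects of all orders and Newman-Penrose constants in Chern-Simons modified gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dynamical Chern-Simons gravity, the displacement, spin and center-of-mass memories obey the balance laws of general relativity with a scalar field. These memories are the zeroth and first temporal moments of the news, and the coupling constant is known to appear in the law for the second moment. Here the higher moments are treated. For every $n\ge2$, the coupling-dependent flux in the law for the $n$th moment is obtained in closed form at quadratic order in the fields. For a burst of radiation, it reduces to one extra term in the recursion relation of the higher-spin charges. The law for the third moment is obtained exactly, with no expansion in the amplitude or the coupling. It implies that Chern-Simons gravity has ten exactly conserved Newman-Penrose constants, which are given explicitly. The results extend to general couplings of massless scalars to the Gauss-Bonnet and Pontryagin densities, with higher-order corrections. In this class, the ten quantities are conserved if and only if the Hessian of the coupling function vanishes at infinity.
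\end{abstract}

\maketitle

\section{Introduction}

A gravitational wave can leave a permanent imprint on a detector. The oldest example is the displacement memory \cite{ZP,Christodoulou}, which was later joined by the spin and center-of-mass (CM) memories \cite{PSZ,Nichols}. They are the first members of an infinite family. Grant and Nichols showed that accelerated test particles record all temporal moments of the news tensor, and that a balance law constrains each moment \cite{GN}. The moment of order $n=0$ is the displacement memory, and the one of order $n=1$ contains the spin and CM memories.

These laws are closely related to the recursion relation for the higher-spin charges at null infinity \cite{FPR,Geiller}. The law of order $n=3$ is special. Its quadrupole part constrains no memory, and states instead that ten quantities are absolutely conserved. These are the Newman-Penrose (NP) constants \cite{NP}, which also exist in Einstein-Maxwell theory \cite{ENP}.

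It is natural to ask how this structure responds to a change of the theory. For dynamical Chern-Simons gravity \cite{JP,AY}, Hou, Zhu and Zhu showed that the laws with $n=0,1$ are those of general relativity with a canonical scalar \cite{HZZ,HZZ2}. They also located the coupling in the evolution of a subleading metric coefficient. The displacement memory law is similarly insensitive in much wider classes of theories \cite{HYZ,MZ,Maibach}. The furthest results known to us are due to Mu\~noz-Palma, Restuccia and Tello-Ortiz. They obtained the exact $n=2$ law of scalar-Gauss-Bonnet gravity \cite{MRT1}, and the Gauss-Bonnet and Pontryagin terms in this law for the heterotic string \cite{MRT2}. For a coupling function that starts at $\vp^d$, they also found the first term in which it appears, at $n=d+1$ \cite{MRT1}. For a coupling with nonzero slope, such as the Chern-Simons one, we know of no derivation of the laws beyond $n=2$.

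In this work, three results are derived.
\begin{enumerate}
\item For every $n\geq 2$, the coupling-dependent flux at quadratic order in the fields is Eq.~\eqref{eq-B}. Its net effect on a burst takes the simple form \eqref{eq-net}.
\item The exact nonlinear law of order $n=3$ is Eq.~\eqref{eq-n3}.
\item Chern-Simons gravity has ten exactly conserved NP constants at any value of the coupling. For a general coupling function, they change at the rate \eqref{eq-npflux}, which is proportional to its Hessian.
\end{enumerate}
Related facts are known for scattering amplitudes. A scalar coupled to the squared Weyl tensor corrects the soft graviton theorem first at sub-subleading order \cite{EJN,LS}, and it deforms the celestial $w_{1+\infty}$ algebra \cite{HPS,MRSV}. No input from amplitudes is used below.

The paper is arranged as follows. Section~\ref{sec-cs} introduces the theory. Section~\ref{sec-afs} derives the evolution equations at null infinity and the NP constants. Section~\ref{sec-mm} turns these equations into constraints on memory effects, and Sec.~\ref{sec-con} concludes. Two calculations are placed in the appendices. We use the signature $(-+++)$ and set $c=1$.

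\section{Chern-Simons modified gravity}
\label{sec-cs}

The dynamical theory is defined by \cite{AY}
\begin{equation}
S=\int\ud^4x\sqrt{-g}\left(\kappa R+\frac{\ma}{4}\vartheta R_{abcd}{}^*\!R^{bacd}-\frac{\mb}{2}\nabla_a\vartheta\nabla^a\vartheta\right),
\end{equation}
with $\kappa=1/16\pi G$, $\mb>0$, ${}^*\!R^{abcd}=\epsilon^{cdef}R^{ab}{}_{ef}/2$ and $\epsilon_{ur\theta\phi}=\sqrt{-g}$. Our arguments apply to the larger class
\begin{equation}
\label{eq-act}
S=\kappa\int\ud^4x\sqrt{-g}\left[R-2G_{IJ}(\vp)\nabla_a\vp^I\nabla^a\vp^J+F_e(\vp)\mathcal G+F_o(\vp)R_{abcd}{}^*\!R^{abcd}+\mathcal L_3+\mathcal L_4\right].
\end{equation}
Here $\mathcal G$ is the Gauss-Bonnet invariant, $G_{IJ}$ is positive definite, and $\mathcal L_3$ is a constant combination of the two cubic Weyl invariants. The term $\mathcal L_4$ is polynomial in $\nabla_a\vp^I$, the curvature and their derivatives, with smooth $\vp$-dependent coefficients. Its four-derivative part is quartic in $\nabla_a\vp^I$. Its other terms have at least six derivatives and are at least quartic in $\vp^I$ and the curvature. This is the usual form of the effective theory of gravity with massless scalars and no potential, after field redefinitions \cite{Weinberg,RSW}. By \emph{couplings} we mean the coefficients of the terms with more than two derivatives.

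Let $\vp^I$ be normal coordinates centered at the asymptotic value of the scalars, so that $G_{IJ}=\delta_{IJ}+\order{\vp^2}$. Constant parts of $F_e$ and $F_o$ do not affect the field equations, and one can write
\begin{equation}
F=F_e+iF_o=F_I\vp^I+\tfrac12F_{IJ}\vp^I\vp^J+\cdots,\qquad f=\bar F(\vp).
\end{equation}
Thus $F_{IJ}$ is the covariant Hessian of $F$ at infinity. In a product of two scalar factors, the summed index $I$ will be suppressed. Chern-Simons gravity is the case
\begin{equation}
\label{eq-cs}
\vp=\sqrt{\frac{\mb}{4\kappa}}\,\vartheta,\qquad f=\frac{i\ma}{4\kappa}\vartheta,\qquad \mathcal L_3=\mathcal L_4=0.
\end{equation}

The linearized equations about Minkowski space contain no couplings, and the linearized Ricci tensor vanishes. For a constant tensor with the Weyl symmetries, $W^{abcd}\delta R_{abcd}=-2W^{acbd}\pd_c\pd_d\delta g_{ab}$. Integrating by parts for a general $W^{abcd}$, the lowest-order contribution of $F$ and $\mathcal L_3$ to the Ricci tensor is therefore
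\begin{equation}
\label{eq-src}
R_{ab}\supset-2\pd^c\pd^dW_{acbd},\qquad W_{abcd}=2F_eC_{abcd}+2F_o{}^*C_{abcd}+\frac{\pd\mathcal L_3}{\pd C^{abcd}},
\end{equation}
where $W_{abcd}$ is evaluated on the linearized fields.

\section{Asymptotically flat spacetimes}
\label{sec-afs}

\subsection{Boundary conditions}

We adopt the boundary conditions of Ref.~\cite{HZZ}. In Bondi-Sachs coordinates,
\begin{equation}
\label{eq-bs}
\ud s^2=e^{2\beta}\frac Vr\ud u^2-2e^{2\beta}\ud u\ud r+h_{AB}(\ud x^A-U^A\ud u)(\ud x^B-U^B\ud u),
\end{equation}
where $\det h_{AB}=r^4\det\gamma_{AB}$ and $\gamma_{AB}$ is the unit round metric. The fields have the expansions
\begin{gather}
h_{AB}=r^2\Big(\gamma_{AB}+\sum_{j\ge1}\frac{h^{(j)}_{AB}}{r^j}\Big),\qquad \beta=\sum_{j\ge1}\frac{\beta_j}{r^j},\qquad U^A=\sum_{j\ge2}\frac{U_j^A}{r^j},\nonumber\\
V=-r+\sum_{j\ge1}\frac{V_j}{r^{j-1}},\qquad \vp^I=\sum_{j\ge1}\frac{\vp^I_j}{r^j},\qquad f=\sum_{j\ge1}\frac{f_j}{r^j}.
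\end{gather}
All statements below concern the coefficients of these formal series. The shear tensor is $c_{AB}=h^{(1)}_{AB}$, and the news is $N_{AB}=\dot c_{AB}$, where a dot denotes $\pd_u$. The mass and angular momentum aspects are contained in $V_1$ and $U_3^A$.

Let $l_a=-\nabla_au$. The vectors $n^a$ and $m^a$ are parallel transported along $l^a$, and approach $\pd_u-\pd_r/2$ and $\hat m^A\pd_A/r$, with $\hat m=(\pd_\theta+i\csc\theta\,\pd_\phi)/\sqrt2$. The curvature scalars follow Ref.~\cite{Stephani}. For example, $\Psi_0=C_{abcd}l^am^bl^cm^d$, $\Phi_{00}=R_{ab}l^al^b/2$ and $\Lambda=R/24$. With this orientation, the Hodge dual multiplies each $\Psi_k$ by $i$. Write
\begin{equation}
\sigma=\tfrac12c_{AB}\hat m^A\hat m^B,\qquad \Psi_k=\sum_{j\ge0}\Psi_k^j\,r^{k-5-j},
\end{equation}
and let $X^{[j]}$ denote the coefficient of $r^{-j}$ in any series $X$.

The operators $\eth$ and $\bth$ are the covariant derivatives on the unit sphere along $\hat m$ and its conjugate. On a quantity $\eta$ of spin weight $s$, one has $[\bth,\eth]\eta=s\eta$, and hence
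\begin{equation}
\label{eq-comm}
\bth^j\eth\eta=\eth\bth^j\eta+j\left(s-\tfrac{j-1}2\right)\bth^{j-1}\eta.
\end{equation}

\subsection{Asymptotic solutions}
\label{sec-asol}

A scaling argument shows where the couplings can occur. For the moment, let $\gamma_{AB}$ have any constant curvature $K$, so that $V=-Kr+\cdots$. For a constant $\lambda$, set
\begin{equation}
r=\lambda^2r',\qquad g_{ab}=\lambda^2g'_{ab},\qquad\gamma'_{AB}=\lambda^2\gamma_{AB}.
\end{equation}
This preserves the form \eqref{eq-bs}. It maps solutions to solutions, provided that the coupling of each term with $2k+2$ derivatives is divided by $\lambda^{2k}$. The dyad components of each quantity are multiplied by $\lambda^{-w}$, with the following \emph{weights}:
\begin{equation}
\begin{array}{c|ccccccc}
&h^{(j)},\ \beta_j,\ \vp_j&U_j&V_j&\pd_u&\eth,\ \bth&K&\text{coupling}\\\hline
w&2j&2j-1&2j+2&0&1&2&2k
\end{array}
\end{equation}
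Every order in $1/r$ of a field equation is thus a homogeneous polynomial. Likewise, $\Psi_k^j$ has weight $6-k+2j$. We now return to $K=1$.

A term of the field equations that contains a coupling is at least quadratic in the expansion coefficients, so its weight is at least $2+2+2=6$. Consequently, all relations of weight at most 5 are those of the Einstein-scalar theory. They include the absence of logarithms, the peeling property, the evolution of the mass and angular momentum aspects, and
\begin{equation}
\label{eq-low}
\dot\vp_2^I=-\bth\eth\vp_1^I,\qquad\Psi_4^0=-\ddot{\bar\sigma},\qquad\Psi_3^0=-\eth\dot{\bar\sigma}.
\end{equation}

At weights $w\ge6$, the main Bondi-Sachs equations and the scalar equations determine $\beta_j$, $U_j$, $V_j$, $\dot h^{(j)}$ and $\dot\vp_j$, each from an equation of its own weight \cite{MW,MRT1}. A term with a coupling involves only fields of weight at most $w-2$, which have already been found. The recursion therefore goes through, however many derivatives the action contains. The remaining equations follow from the contracted Bianchi identity as usual \cite{MW}. This extends the argument given for Gauss-Bonnet gravity in Ref.~\cite{MRT1} to the class \eqref{eq-act}.

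The free data are $\sigma(u,x^A)$, $\vp_1^I(u,x^A)$, and the initial values of $V_1$, $U_3^A$, the trace-free parts of $h^{(j)}_{AB}$ with $j\ge3$, and $\vp_j^I$ with $j\ge2$. Every other coefficient is a polynomial in these fields, their derivatives and the couplings. The \emph{degree} of a term will mean its number of field factors.

\subsection{Evolution of the Weyl aspects}
\label{sec-B}

Let $W_k$ be the five complex components of $W_{abcd}$, defined like $\Psi_k$. Then $W_k=2F\Psi_k$, plus a term from $\mathcal L_3$ that is quadratic in the Weyl tensor and is $\order{r^{k-8}}$. Let $\hat\Psi_k$ be the components of $C_{abcd}+\frac12\Box W_{abcd}$, and define
\begin{equation}
Q_n=\Psi^0_{2-n}\quad(-1\le n\le2),\qquad Q_3=\Psi_0^1,\qquad Q_n=\hat\Psi_0^{n-2}\quad(n\ge4).
\end{equation}
The balance laws are written as
\begin{equation}
\label{eq-chain}
\dot Q_n=L_nQ_{n-1}+\mathcal F_n,\qquad L_0=L_1=L_2=\eth,\qquad L_n=-\frac{\eth\bth}{n-2}-\frac{n+1}2\quad(n\ge3).
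\end{equation}
Let $\mathcal F_n^{(0)}$ be the flux at zero couplings, which has degree at least 2. By Sec.~\ref{sec-asol}, $\mathcal F_n=\mathcal F^{(0)}_n$ for $n=0,1$. Our first result is that, for $n\ge2$,
\begin{gather}
\mathcal F_n=\mathcal F_n^{(0)}+B_n+(\text{coupling-dependent terms of degree}\ge3),\label{eq-F}\\
B_n=-\sum_{k=\max(0,6-n)}^4\binom4k\frac{(n+k-3)!}{(n-2)!}\,\eth^{4-k}\bar W_k^{[n]}.\label{eq-B}
\end{gather}
In Chern-Simons gravity, $\bar W_k=i\ma\vartheta\bar\Psi_k/2\kappa$.

To prove this, expand the solution in the amplitude of the free data. The coupling-dependent part at second order is a linear perturbation of Minkowski space with the Ricci tensor \eqref{eq-src}. The same is true of the lowest-degree part linear in any higher Taylor coefficient of $F$. This Ricci tensor is trace free, so the Bianchi identity reads $\pd^aC_{abcd}=\pd_{[c}R_{d]b}$. Take the part of this identity that governs $\Psi_k$, denoted by $+$. Split $W=W^++W^-$, where $W^+$ has components $W_k$ and $W^-$ has components $\bar W_k$.

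First consider $W^+$. It gives $R_{db}=-2\pd^eA_{bed}$, where $A_{bcd}=\pd^aW^+_{abcd}$ is self-dual in $cd$. A self-dual two-form obeys $(\pd_{[c}\pd^eA_{|e|d]})^+=\frac14\Box A_{cd}$. The contribution of $W^+$ to the right-hand side is therefore $-\frac12\pd^a\Box W^+_{abcd}$, and it is absorbed by the replacement $\Psi_k\to\hat\Psi_k$. Since $W_k=\order{r^{k-6}}$, one has $(\Box W)_0=\order{r^{-7}}$ and $(\Box W)_1=\order{r^{-6}}$. The hats thus matter only for $n\ge4$.

Next consider $W^-$. For the components $\eta_0,\dots,\eta_N$ of a symmetric spinor with $N$ primed indices, define
\begin{equation}
(\mathcal P\eta)_j=\Big(\pd_r+\frac{N-j}r\Big)\eta_{j+1}-\frac1r\eth\eta_j,\qquad j=0,\dots,N-1.
\end{equation}
This is the spinor divergence, with its free unprimed index contracted with the spinor $o^A$ of $l^a$ \cite{PR}. The direction of $o^A$ is constant along $l^a$ and $m^a$, so repeated divergences are powers of $\mathcal P$. Equation~\eqref{eq-src} then gives $\Phi_{0j}=-(\mathcal P^2\bar W)_j$. The sign is fixed by the term $\Phi_{02}\supset-\pd_r^2\bar W_4$. The two Bianchi identities that contain $\Psi_0$ have the sources $(\mathcal P\Phi_{0\,\cdot})_0$ and $-(\mathcal P\Phi_{0\,\cdot})_1$. With $Z=\mathcal P^3\bar W$, they become
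\begin{gather}
\Big(\pd_r+\frac4r\Big)\hat\Psi_1-\frac1r\bth\hat\Psi_0=-Z_0,\label{eq-lin1}\\
\Big(\pd_u-\frac12\pd_r-\frac1{2r}\Big)\hat\Psi_0-\frac1r\eth\hat\Psi_1=Z_1.\label{eq-lin2}
\end{gather}
Applying $\mathcal P$ three times to the $r^{-n}$ term of $\bar W$, one finds
\begin{equation}
Z_j^{[n+3]}=-\sum_{k=0}^3\binom3k(n+j-2)_k\,\eth^{3-k}\bar W_{j+k}^{[n]},
\end{equation}
where $(x)_k=x(x+1)\cdots(x+k-1)$.

Now take the order $r^{-n-3}$ of Eqs.~\eqref{eq-lin1} and \eqref{eq-lin2}. For $n\ge3$, the first gives $(n-2)\hat\Psi_1^{n-2}=Z_0^{[n+3]}-\bth Q_{n-1}$. The second then gives Eq.~\eqref{eq-chain} with the flux $Z_1^{[n+3]}+\eth Z_0^{[n+3]}/(n-2)$, which equals \eqref{eq-B} by Pascal's rule. For $n=2$, the second equation directly gives the flux $Z_1^{[5]}=-6\bar W_4^{[2]}$. This completes the derivation.

With Eq.~\eqref{eq-low} and the linear relation $\bar\Psi_4^1=-\eth\bar\Psi_3^0$, the first two fluxes are
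\begin{equation}
\label{eq-B23}
B_2=12f_1\ddot\sigma,\qquad B_3=-24\big(\bar W_4^{[3]}+\eth\bar W_3^{[3]}\big)=48\big(f_2\ddot\sigma+\eth f_1\,\bth\dot\sigma\big).
\end{equation}
The flux $B_2$ agrees with Refs.~\cite{HZZ,MRT1,MRT2}. If $F$ starts at $\vp^d$, the first nonzero flux $B_{d+1}$ reproduces Eq.~(54) of Ref.~\cite{MRT1}.

\subsection{Exact laws and Newman-Penrose constants}
\label{sec-np}

For $n=2,3$, the remainder in Eq.~\eqref{eq-F} can be controlled completely. The law for $Q_n$ has weight $2n+2$. A term of degree $d$ whose couplings have total weight $2k$ must therefore satisfy
\begin{equation}
k+d\le n+1.
\end{equation}
For $n=2$, this excludes $d\ge3$. For $n=3$, it leaves only $k=1$ and $d=3$. Such a term saturates the weight, so it has no angular derivatives, and its three factors are $u$-derivatives of $\sigma$, $\bar\sigma$ or $\vp_1$. Its spin weight is 2, so it is of the type $\sigma\vp_1\vp_1$ or $\sigma\sigma\bar\sigma$. Both types are even in $\vp$.

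The only four-derivative couplings that act at degree 3 are $F_I$, $F_{IJ}$ and those of $(\nabla\vp)^4$. The last reach the metric only at degree 4. Terms linear in $F_I$ are odd in $\vp$, because the interactions relevant at this degree are invariant under $(\vp^I,F_I)\to(-\vp^I,-F_I)$. Only $F_{IJ}$ remains, and its lowest-degree contribution was included in Sec.~\ref{sec-B}. Hence $\mathcal F_n=\mathcal F_n^{(0)}+B_n$ holds exactly for $n=2,3$, with $B_n$ given by Eq.~\eqref{eq-B23} and
\begin{equation}
\label{eq-f12}
f_1=\bar F_I\vp_1^I,\qquad f_2=\bar F_I\vp_2^I+\tfrac12\bar F_{IJ}\vp_1^I\vp_1^J.
\end{equation}

The fluxes $\mathcal F_2^{(0)}$ and $\mathcal F_3^{(0)}$ are computed in Appendix~\ref{app-es}. They involve only quantities of weight at most 5, whose expressions do not depend on the couplings. The exact laws are thus
\begin{align}
\dot\Psi_0^0={}&\eth\Psi_1^0+3\sigma\Psi_2^0+2(\eth\vp_1)^2-\vp_1\eth^2\vp_1-\vp_1\pd_u(\sigma\vp_1)+12f_1\ddot\sigma,\label{eq-n2}\\
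\dot\Psi_0^1={}&-\bth\left(\eth\Psi_0^0+4\sigma\Psi_1^0+4\sigma\vp_1\eth\vp_1\right)-4\pd_u(\sigma\vp_1\vp_2)\nonumber\\
&+4\left(\eth\vp_1\eth\vp_2-\vp_2\eth^2\vp_1\right)+48\left(f_2\ddot\sigma+\eth f_1\,\bth\dot\sigma\right).\label{eq-n3}
\end{align}
Equation~\eqref{eq-n2} agrees with Eq.~(43) of Ref.~\cite{MRT1}, whose scalar is $2\vp$. Equation~\eqref{eq-n3} is our second result. Neither law depends on $\mathcal L_3$ or $\mathcal L_4$.

In vacuum, the right-hand side of Eq.~\eqref{eq-n3} is $\bth$ of a quantity of spin weight 3, so it has no $\ell=2$ part. This is why the NP constants are conserved. The second line of Eq.~\eqref{eq-n3} is not of this form. To treat it, we introduce a potential on the sphere, in the spirit of the Einstein-Maxwell analysis \cite{ENP}. Let $\chi^I$ be the unique field of spin weight 1 with
\begin{equation}
\bth\chi^I=\vp_2^I-\frac1{4\pi}\oint\vp_2^I\,\ud^2\Omega.
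\end{equation}
By Eq.~\eqref{eq-low}, the average of $\vp_2^I$ is constant and $\dot\chi^I=-\eth\vp_1^I$. Since $\bth\eth\chi=\eth\vp_2+\chi$, one obtains
\begin{equation}
\eth\vp_1\eth\vp_2-\vp_2\eth^2\vp_1=\bth(\eth\vp_1\eth\chi)+\pd_u\left(\vp_2\eth\chi+\tfrac12\chi^2\right).
\end{equation}
Similarly,
\begin{equation}
f_2\ddot\sigma+\eth f_1\,\bth\dot\sigma=\bth(\dot\sigma\eth f_1)+\pd_u(f_2\dot\sigma)-\dot\sigma\big(\dot f_2+\bth\eth f_1\big),
\end{equation}
and Eqs.~\eqref{eq-low} and \eqref{eq-f12} give $\dot f_2+\bth\eth f_1=\bar F_{IJ}\vp_1^I\dot\vp_1^J$.

For any harmonic $Y$ of spin weight 2 with $\ell=2$, define
\begin{equation}
\label{eq-np}
G[Y]=\oint\ud^2\Omega\,\bar Y\left(\Psi_0^1+4\sigma\vp_1\vp_2-4\vp_2\eth\chi-2\chi^2-48f_2\dot\sigma\right).
\end{equation}
These are five complex quantities, which reduce to the NP constants in vacuum. All the $\bth$ terms drop out of their evolution, and one arrives at the third result,
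\begin{equation}
\label{eq-npflux}
\frac{\ud G[Y]}{\ud u}=-48\,\bar F_{IJ}\oint\ud^2\Omega\,\bar Y\,\vp_1^I\dot\vp_1^J\,\dot\sigma.
\end{equation}

In Chern-Simons gravity $F$ is linear, so the ten real quantities \eqref{eq-np} are exactly conserved for every $\ma$. The coupling enters their definition through the term $-12i(\ma/\kappa)\vartheta_2\dot\sigma$. Conservation also holds in shift-symmetric Gauss-Bonnet gravity.

Conversely, suppose that $F_{IJ}e^Ie^J\ne0$ for some real vector $e^I$. Choose the free data $\vp_1^I=e^Ia(u)$ and $\sigma=b(u)Y$, with $a$ and $b$ of compact support and $\oint|Y|^2\ud^2\Omega=1$. One may take $\vp_2^I=0$ for all $u$. Then
\begin{equation}
\Delta\oint\ud^2\Omega\,\bar Y\Psi_0^1=-48\bar F_{IJ}e^Ie^J\int a\dot a\dot b\,\ud u,
\end{equation}
which is nonzero for suitable $a$ and $b$. Here $\sigma$, $\vp_1$ and $\vp_2$ all vanish at both ends, so no correction term containing them can restore conservation. Thus the quantities \eqref{eq-np} are conserved for all data \emph{if and only if} $F_{IJ}=0$. In particular, conservation fails for quadratic and for dilatonic couplings.

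\section{Memory effects}
\label{sec-mm}

\subsection{Geodesic deviation}

Assume that the news vanishes near the times $u_0$ and $u_f$. Let two minimally coupled test particles be accelerated so that, without the wave, their transverse separation would be $S^A(u)$. The tidal acceleration is $\ddot c^A{}_BS^B/2r$. Two integrations give the residual displacement \cite{GN}
\begin{equation}
\Delta S^A=\frac1{2r}\int_{u_0}^{u_f}N^A{}_B\left[S^B-(u_f-u)\dot S^B\right]\ud u
\end{equation}
at leading order in $1/r$. If $S^A$ is a polynomial of degree $n$ in $u$, this experiment is sensitive to the moments $M_0,\dots,M_n$, where
\begin{equation}
M_n=\int_{u_0}^{u_f}u^n\,\dot{\bar\sigma}\,\ud u.
\end{equation}
We call $M_n$ the memory of order $n$.

\subsection{Constraints on memory effects}

Following the method of Ref.~\cite{GN}, define
\begin{equation}
\tilde Q_n=\sum_{k=0}^n\frac{(-u)^{n-k}}{(n-k)!}L_n\cdots L_{k+1}Q_k.
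\end{equation}
By Eq.~\eqref{eq-chain}, the linear terms in $\pd_u\tilde Q_n$ cancel, except for the one containing $Q_{-1}=-\eth\dot{\bar\sigma}$. On spin weight $k-1$, Eq.~\eqref{eq-comm} gives
\begin{equation}
\label{eq-L}
L_k\bth^{k-3}=-\frac{\bth^{k-2}\eth}{k-2},\qquad k\ge3.
\end{equation}
Integrating over $u$, one finds for $n\ge2$
\begin{equation}
\label{eq-mem}
\frac{\bth^{n-2}\eth^{n+2}M_n}{n!\,(n-2)!}=-\Delta\tilde Q_n+\sum_{k=0}^n\int_{u_0}^{u_f}\frac{(-u)^{n-k}}{(n-k)!}L_n\cdots L_{k+1}\mathcal F_k\,\ud u.
\end{equation}
The operator on the left is invertible on the harmonics with $\ell\ge n$, so this equation determines those harmonics of $M_n$.

Let $M_n^F$ be the part of them produced by the terms of $B_k$ proportional to $F_I$. In Chern-Simons gravity, Eq.~\eqref{eq-B23} gives
\begin{gather}
\eth^4M_2^F=\frac{6i\ma}{\kappa}\int_{u_0}^{u_f}\vartheta_1\ddot\sigma\,\ud u,\\
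\eth^5M_3^F=\frac{18i\ma}{\kappa}\int_{u_0}^{u_f}\left[u\,\eth(\vartheta_1\ddot\sigma)+4\dot\sigma\,\eth\vartheta_1\right]\ud u.
\end{gather}
By Sec.~\ref{sec-np}, these are the complete coupling-dependent fluxes for $n=2,3$, at any amplitude.

\subsection{Bursts of radiation}

For general $n$, the quadratic flux simplifies for a \emph{burst}. By this we mean that $f_1$ and $\sigma$ are sufficiently high $u$-derivatives of compactly supported functions, and that the linearized fields vanish initially. Their expansion coefficients, up to any fixed order, then vanish after the burst as well. Define
\begin{equation}
q_0=f_1,\qquad\dot q_j=\eth q_{j-1},\qquad b_s=2(s+1)s(s-1)\,\ddot\sigma\,q_{s-2},
\end{equation}
with $q_j=0$ initially. Appendix~\ref{app-burst} proves that, at quadratic order in the fields and for every $n\ge2$,
\begin{equation}
\label{eq-net}
\eth^{n+2}M_n^F=n!\sum_{s=2}^n\frac{(-1)^s}{(n-s)!}\,\eth^{n-s}\int u^{n-s}\,b_s\,\ud u.
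\end{equation}
The net effect of the coupling is therefore that of adding the single term $b_s$ to the higher-spin recursion $\dot{\mathsf Q}_s=\eth\mathsf Q_{s-1}+(s+1)\sigma\mathsf Q_{s-2}$ of Ref.~\cite{FPR}.

As an example, let the Chern-Simons scalar wave be spherically symmetric. Then $q_j=0$ for $j\ge1$, and the harmonics with $\ell\ge n$ obey
\begin{equation}
\label{eq-ex}
\eth^4M_n^F=\frac{3i\ma}{\kappa}\,n(n-1)\int u^{n-2}\vartheta_1\ddot\sigma\,\ud u.
\end{equation}
This can be checked directly from Eq.~\eqref{eq-B}. For such a scalar and $n\ge3$, $B_n$ is proportional to $\sum_k(-1)^k\binom4k(n+k-3)(n+k-4)(n+k-5)=0$, so only $B_2$ contributes. If $\sigma$ has electric parity, the factor $i$ in Eq.~\eqref{eq-ex} makes $M_n^F$ purely magnetic. The Chern-Simons term thus produces memory of the opposite parity at every order $n\ge2$.

\section{Conclusion}
\label{sec-con}

The balance laws of Chern-Simons gravity have been extended to all moments of the news. The coupling is absent from the laws of orders 0 and 1, and it contributes the explicit flux \eqref{eq-B} at all higher orders. The law of order 3 is now known exactly, and it yields ten conserved NP constants. For the whole class \eqref{eq-act}, the laws up to this order depend on the couplings only through the gradient and the Hessian of $F$. The gradient produces memory and changes the form of the NP constants. The Hessian alone decides whether they are conserved.

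Three limitations should be kept in mind. The analysis assumes expansions in $1/r$ without logarithms, and it does not address their convergence or the extension of the solution to the interior. For $n\ge4$, the flux has been determined only at quadratic order in the fields. Finally, the couplings also affect $\sigma$ and $\vp_1$ through the dynamics of the source, which an asymptotic analysis leaves free. Estimating the size of these memories for compact binaries requires that further input.

\appendix

\section{The Einstein-scalar fluxes}
\label{app-es}

Set the couplings to zero, so that $R_{ab}=2G_{IJ}\nabla_a\vp^I\nabla_b\vp^J$. The curvature of $G_{IJ}$ enters beyond the orders needed. In this appendix, $r$ is the affine parameter along $l^a$ that differs from the luminosity radius by $\order{r^{-1}}$. This changes none of $\Psi_k^0$, $\Psi_0^1$, $\vp_1$ and $\vp_2$.

The Newman-Unti expansions of the spin coefficients \cite{NU} are unaffected by the scalars to the following accuracy:
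\begin{gather*}
\rho=-\frac1r+\order{r^{-3}},\qquad\sigma_{\rm NP}=\frac\sigma{r^2}+\order{r^{-4}},\qquad\mu=-\frac1{2r}+\order{r^{-2}},\\
\lambda=\frac{\dot{\bar\sigma}}r+\frac{\bar\sigma}{2r^2}+\order{r^{-3}},\qquad\tau=\order{r^{-3}},\qquad\gamma=\order{r^{-2}}.
\end{gather*}
The spin coefficients $\kappa$, $\epsilon$ and $\pi$ vanish. The derivatives along the tetrad, including the spin-weight terms, are
\begin{equation}
D=\pd_r,\qquad\Delta=\pd_u-\tfrac12\pd_r+\cdots,\qquad\delta=\frac1r\eth-\frac{\sigma}{r^2}\bth+\frac{\bth\sigma}r\pd_r+\cdots.
\end{equation}
The omitted terms lower a power of $r$ by at least two for $\Delta$, and by at least three for $\delta$.

Write $p=\vp_1$, $v=\vp_2$ and $y=\eth v-\bth(\sigma p)$. With Eq.~\eqref{eq-low}, the first two orders of the scalar derivatives are
\begin{equation}
D\vp=-\frac p{r^2}-\frac{2v}{r^3},\qquad\delta\vp=\frac{\eth p}{r^2}+\frac y{r^3},\qquad\Delta\vp=\frac{\dot p}r+\frac{p/2-\bth\eth p}{r^2}.
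\end{equation}
The Ricci scalars are
\begin{gather*}
\Phi_{00}=(D\vp)^2,\qquad\Phi_{01}=D\vp\,\delta\vp,\qquad\Phi_{02}=(\delta\vp)^2,\\
\Phi_{11}=\tfrac12(D\vp\,\Delta\vp+\delta\vp\,\bar\delta\vp),\qquad\Lambda=\tfrac16(\delta\vp\,\bar\delta\vp-D\vp\,\Delta\vp).
\end{gather*}
Three of the Bianchi identities \cite{Stephani,PR} then read
\begin{align}
\Big(D+\frac4r\Big)\Psi_1-\bar\delta\Psi_0={}&\Big(D+\frac2r\Big)\Phi_{01}-\delta\Phi_{00}-\frac{2\sigma}{r^2}\Phi_{10}+\order{r^{-7}},\label{eq-A1}\\
\Big(D+\frac3r\Big)\Psi_2-\bar\delta\Psi_1={}&-\Big(\Delta-\frac1{2r}\Big)\Phi_{00}+\bar\delta\Phi_{01}-2D\Lambda-\frac2r\Phi_{11}+\order{r^{-6}},\label{eq-A2}\\
\Big(\Delta-\frac1{2r}\Big)\Psi_0-\delta\Psi_1-\frac{3\sigma}{r^2}\Psi_2={}&-\Big(D+\frac1r\Big)\Phi_{02}+\delta\Phi_{01}+\frac{2\sigma}{r^2}\Phi_{11}-\Big(\frac{\dot\sigma}r+\frac\sigma{2r^2}\Big)\Phi_{00}+\order{r^{-7}}.\label{eq-A3}
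\end{align}
The order $r^{-6}$ of Eq.~\eqref{eq-A1} and the order $r^{-5}$ of Eq.~\eqref{eq-A2} give
\begin{gather}
\Psi_1^1=-\bth\Psi_0^0-2v\eth p+py,\\
\Psi_2^1=-\bth\Psi_1^0+\tfrac13\left(p^2+2\eth p\,\bth p-2p\,\bth\eth p-2v\dot p\right).
\end{gather}
The order $r^{-5}$ of Eq.~\eqref{eq-A3} is Eq.~\eqref{eq-n2} with $f=0$. At the order $r^{-6}$, use the last two equations, together with $\Phi_{01}^{[5]}=-2v\eth p-py$ and $\eth\bth\Psi_0^0+2\Psi_0^0=\bth\eth\Psi_0^0$. The result is
\begin{align}
\dot\Psi_0^1+\bth\left(\eth\Psi_0^0+4\sigma\Psi_1^0\right)={}&-4\eth(v\eth p)+8y\eth p+\sigma\left(p^2+2\eth p\,\bth p-2p\,\bth\eth p-2v\dot p\right)+\sigma\bth(p\eth p)+4p\,\eth p\,\bth\sigma\nonumber\\
&+\sigma\left(p\,\bth\eth p+\eth p\,\bth p-2v\dot p-\tfrac12p^2\right)-4\dot\sigma pv-\tfrac12\sigma p^2\nonumber\\
={}&4\left(\eth p\,\eth v-v\eth^2p\right)-4v\,\pd_u(\sigma p)-4\eth p\,\bth(\sigma p).
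\end{align}
Since $\dot v=-\bth\eth p$, the last two terms equal $-4\pd_u(\sigma pv)-4\bth(\sigma p\,\eth p)$. This is Eq.~\eqref{eq-n3} with $f=0$.

\section{The net flux of a burst}
\label{app-burst}

Keep the part of $B_n$ proportional to $F_I$, evaluated on the linearized fields. Let $P_n$ and $\mathsf Q_n$ solve
\begin{equation}
\dot P_n=L_nP_{n-1}+B_n,\qquad\dot{\mathsf Q}_n=\eth\mathsf Q_{n-1}+b_n,\qquad P_1=\mathsf Q_1=0,
\end{equation}
and vanish before the burst. After the burst, they are polynomials in $u$. The constant term of $P_n$ is the contribution of the $B_k$ to the right-hand side of Eq.~\eqref{eq-mem}. That of $\mathsf Q_n$ is $\sum_s\int(-u)^{n-s}\eth^{n-s}b_s\,\ud u/(n-s)!$. Since $\bth^{n-2}$ is injective on spin weight $n$, Eq.~\eqref{eq-net} follows if
\begin{equation}
E_n[f_1,\sigma]=P_n-\frac{(-1)^n}{(n-2)!}\bth^{n-2}\mathsf Q_n
\end{equation}
vanishes after the burst. There, $E_n$ is bilinear in $f_1$ and $\sigma$, and its value at a point of the sphere involves only finitely many angular derivatives at that point. One has $E_2=0$, because $B_2=b_2$. We proceed by induction on $n$, in three steps.

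\emph{Special data.} The flat wave equation is $j\dot f_{j+1}=-[\eth\bth+j(j-1)/2]f_j$. By Eq.~\eqref{eq-comm}, its solution is $f_{j+1}=(-1)^j\bth^jq_j/j!$. Suppose that $\bth\sigma=0$ on an open set of the sphere. There, the linearized Bianchi identities give $\bar\Psi_4=-\ddot\sigma/r$ and $\bar\Psi_k=0$ for $k\le3$. Only the last term of Eq.~\eqref{eq-B} survives, so
\begin{equation}
B_n=2(n+1)n(n-1)f_{n-1}\ddot\sigma=\frac{(-1)^n}{(n-2)!}\bth^{n-2}b_n.
\end{equation}
Equation~\eqref{eq-L} now shows that $E_n=0$ on this set.

\emph{Translations.} Let $T$ be an $\ell=1$ harmonic, so that $\eth^2T=\bth^2T=0$ and $\bth\eth T=-T$. The corresponding spatial translation acts on the data by $\delta_Tf_1=T\dot f_1$ and $\delta_T\sigma=T\dot\sigma$. On a linear Weyl field, it acts by
\begin{equation}
\delta_T\Psi_0=T(\pd_u-\pd_r)\Psi_0-\frac1r\left(\eth T\,\bth+\bth T\,\eth\right)\Psi_0+\frac4r\eth T\,\Psi_1,
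\end{equation}
where the last term comes from the rotation of the tetrad.

The $P_n$ are the coefficients of the second-order field $\hat\Psi_0$ of Sec.~\ref{sec-B}, for which $\Psi_k^0=0$ when $k\ge1$. Translations preserve this condition, the initial condition and the flat-space equations. After the burst, Eq.~\eqref{eq-lin1} gives $\hat\Psi_1^{n-2}=-\bth P_{n-1}/(n-2)$, and therefore
\begin{equation}
\delta_TP_n=\mathcal M_nP_{n-1},\qquad\mathcal M_n=TL_n+(n+2)T-\bth T\,\eth-\frac{n+2}{n-2}\,\eth T\,\bth.
\end{equation}

On the other hand, substitution into the defining equations gives, in turn,
\begin{equation}
\delta_Tq_j=T\dot q_j+j\,\eth T\,q_{j-1},\qquad\delta_Tb_s=T\dot b_s+(s+1)\eth T\,b_{s-1},\qquad\delta_T\mathsf Q_s=T\dot{\mathsf Q}_s+(s+2)\eth T\,\mathsf Q_{s-1}.
\end{equation}
Put $j=n-2$ and $X=\mathsf Q_{n-1}$. After the burst, the Leibniz rule and Eqs.~\eqref{eq-comm} and \eqref{eq-L} yield
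\begin{align}
\bth^j\delta_T\mathsf Q_n&=T\bth^j\eth X+j\,\bth T\,\eth\bth^{j-1}X+(j+4)\,\eth T\,\bth^jX-j(j+4)T\bth^{j-1}X\nonumber\\
&=-j\,\mathcal M_n\bth^{j-1}X.
\end{align}
Hence $\delta_TE_n=\mathcal M_nE_{n-1}$, which vanishes by the induction hypothesis. In other words,
\begin{equation}
\label{eq-tr}
E_n[f_1,T\dot\sigma]=-E_n[T\dot f_1,\sigma].
\end{equation}

\emph{General data.} Fix a point $x$ of the sphere. Consider the linear space of bursts $\sigma$ for which $E_n$ vanishes at $x$ for every $f_1$. By Eq.~\eqref{eq-tr}, this space is stable under $\sigma\to T\dot\sigma$. By the first step, it contains every burst $a(u)\eta$, where $\eta$ is a fixed field of spin weight 2 with $\bth\eta=0$ near $x$ and $\eta(x)\neq0$. It therefore contains $T_1\cdots T_j\,\eta\,\pd_u^ja$ for any $\ell=1$ harmonics $T_1,\dots,T_j$. Polynomials in these harmonics reproduce any finite Taylor expansion at $x$. So the space contains every $\sigma$ that is a sufficiently high $u$-derivative of a compactly supported function. Since $x$ is arbitrary, $E_n=0$.

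\begin{thebibliography}{99}
\bibitem{ZP} Ya. B. Zel'dovich and A. G. Polnarev, Sov. Astron. \textbf{18}, 17 (1974).
\bibitem{Christodoulou} D. Christodoulou, Phys. Rev. Lett. \textbf{67}, 1486 (1991).
\bibitem{PSZ} S. Pasterski, A. Strominger, and A. Zhiboedov, JHEP \textbf{12} (2016) 053.
\bibitem{Nichols} D. A. Nichols, Phys. Rev. D \textbf{98}, 064032 (2018).
\bibitem{GN} A. M. Grant and D. A. Nichols, arXiv:2109.03832.
\bibitem{FPR} L. Freidel, D. Pranzetti, and A.-M. Raclariu, arXiv:2112.15573.
\bibitem{Geiller} M. Geiller, arXiv:2403.05195.
\bibitem{NP} E. T. Newman and R. Penrose, Proc. R. Soc. Lond. A \textbf{305}, 175 (1968).
\bibitem{ENP} A. R. Exton, E. T. Newman, and R. Penrose, J. Math. Phys. \textbf{10}, 1566 (1969).
\bibitem{JP} R. Jackiw and S.-Y. Pi, Phys. Rev. D \textbf{68}, 104012 (2003).
\bibitem{AY} S. Alexander and N. Yunes, Phys. Rep. \textbf{480}, 1 (2009).
\bibitem{HZZ} S. Hou, T. Zhu, and Z.-H. Zhu, arXiv:2109.04238.
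\bibitem{HZZ2} S. Hou, T. Zhu, and Z.-H. Zhu, JCAP \textbf{04} (2022) 032, arXiv:2112.13049.
\bibitem{HYZ} L. Heisenberg, N. Yunes, and J. Zosso, arXiv:2303.02021.
\bibitem{MZ} D. Maibach and J. Zosso, arXiv:2601.07091.
\bibitem{Maibach} D. Maibach, arXiv:2608.14204.
\bibitem{MRT1} M. Mu\~noz-Palma, A. Restuccia, and F. Tello-Ortiz, arXiv:2610.07200.
\bibitem{MRT2} M. Mu\~noz-Palma, A. Restuccia, and F. Tello-Ortiz, arXiv:2611.21659.
\bibitem{EJN} H. Elvang, C. R. T. Jones, and S. G. Naculich, Phys. Rev. Lett. \textbf{118}, 231601 (2017).
\bibitem{LS} A. Laddha and A. Sen, JHEP \textbf{10} (2017) 065.
\bibitem{HPS} E. Himwich, M. Pate, and K. Singh, arXiv:2108.07763.
\bibitem{MRSV} J. Mago, L. Ren, A. Yelleshpur Srikant, and A. Volovich, arXiv:2111.11356.
\bibitem{Weinberg} S. Weinberg, Phys. Rev. D \textbf{77}, 123541 (2008).
\bibitem{RSW} M. Ruhdorfer, J. Serra, and A. Weiler, arXiv:1908.08050.
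\bibitem{Stephani} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers, and E. Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge University Press, 2003), Chaps.~3 and 7.
\bibitem{MW} T. M\"adler and J. Winicour, arXiv:1609.01731.
\bibitem{PR} R. Penrose and W. Rindler, \emph{Spinors and Space-Time}, Vol.~1 (Cambridge University Press, 1984), Sec.~4.12.
\bibitem{NU} E. T. Newman and T. W. J. Unti, J. Math. Phys. \textbf{3}, 891 (1962).
\end{thebibliography}

\end{document}
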